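\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate,hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ent}{Ent}

\title{Entropy factorization via a monotone iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the curvature criterion of Caputo and Salez for
entropy factorization on arbitrary probability spaces. We exhibit an explicit map on
positive functions which never decreases the difference between the two sides of the
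inequality and which, under the curvature assumptions, contracts the Lipschitz constant
of the logarithm. Iterating it reduces the inequality to the case of constant functions.
No optimizer, spectral estimate or linearization is involved. The argument also removes
the moment condition from the criterion, as well as the regularity assumption when the
$\sigma$-field is the Borel one. As an application, we obtain the block factorization
conjectured by Caputo and Salez for the cone measure on $\ell_p^n$-spheres.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

\paragraph{Entropy factorization.}
On a probability space $(\Omega,\cF,\PP)$, the entropy of a non-negative function $f$ is
$\ent(f):=\EE[f\log f]-\EE[f]\log\EE[f]$. Given measure-preserving Markov operators
$T_1,\ldots,T_M$ and a probability vector $(\theta_1,\ldots,\theta_M)$, we are interested
in the inequality
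\begin{equation}\label{eq:main}
\forall f\in L\log L,\qquad
\sum_{i=1}^M\theta_i\ent(T_i^\star f)\ \le\ (1-\kappa)\ent(f),
\end{equation}
where $L\log L$ consists of the measurable $f\ge0$ for which $f\log f$ is integrable.
For $M=1$, it says that one step of a Markov chain contracts relative entropy. When the
$T_i$ are conditional expectations, it is an approximate version of Shearer's inequality,
and is dual to a Brascamp-Lieb type inequality \cite{CC}.

\paragraph{The role of curvature.}
The Peres-Tetali problem asks whether contractive couplings, that is, positive curvature
in the sense of Ollivier \cite{Oll}, force the entropy to decay. M\"unch \cite{Mun} showed
that this fails in general, but holds for finite reversible chains with the graph distance
if the sectional curvature is also non-negative. Caputo, M\"unch and Salez \cite{CMS} then
obtained the one-step contraction on any finite metric space; see also the lecture notes
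\cite{Sal}. Finally, Caputo and Salez \cite{CS} established a criterion for
\eqref{eq:main} on arbitrary spaces, with applications to Gaussian free fields,
permutations, down-up walks and Langevin diffusions. Our comments on \cite{CS}, and the
numbering we quote, refer to its arXiv version.

\paragraph{The variational method.}
The proofs in \cite{CMS,CS} start by turning the couplings into a Lipschitz estimate.
They then maximize the ratio of the two sides of \eqref{eq:main}, which leads to two
cases. If a maximizing sequence has a non-constant limit, one derives an Euler-Lagrange
condition and compares Lipschitz constants. If the limit is constant, one linearizes the
entropy and proves the corresponding variance inequality by spectral theory. On a general
space, one also has to deal with pointwise constraints in the Euler-Lagrange condition,
and to extract a convergent maximizing sequence. The latter is delicate, since the
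uniformly bounded sets of functions used in \cite[Section 2.3]{CS} are not compact in
$L^2$ when $\PP$ has no atoms.

\paragraph{Our contribution.}
We keep the Lipschitz estimate and replace everything that follows it by one observation.
For $\rho>1-\kappa$, the map
\[
f\ \longmapsto\ \min\left\{1,\ \EE[f]\exp\left(\frac1\rho\sum_{i=1}^M\theta_i\,
T_i\log\frac{T_i^\star f}{\EE[f]}\right)\right\},
\]
acting on functions with values in $(0,1]$, cannot decrease
$\sum_i\theta_i\ent(T_i^\star f)-\rho\ent(f)$. This follows from the inequality
$u\log(u/v)\ge u-v$ alone. The Lipschitz estimate shows that the iterates become flat, so
the quantity in question was non-positive from the start.

\paragraph{Related ideas.}
Our map is a step of alternating maximization, in the manner of the Blahut-Arimoto
algorithm \cite{Ari,Bla}. The two entropy bounds behind it are classical: one is the Gibbs
variational principle, used in the duality arguments of \cite{CC,CS}, and the other
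underlies the perturbation lemma of Holley and Stroock \cite{HS}. Proving a sharp
inequality by a monotone iteration that approaches an extremizer is the principle of the
competing symmetries of Carlen and Loss \cite{CL}. Closer to our setting, Gautier, Hein
and Tudisco \cite{GHT} bound log-Sobolev constants by showing that Boyd's power method
\cite{Boy} contracts Hilbert's projective metric. We are not aware of an earlier use of
such an iteration in connection with coupling assumptions.

\subsection{General framework}

\paragraph{Markov operators.}
The setting is that of \cite{CS}. A transition kernel $T$ on $(\Omega,\cF)$ acts on
functions by $Tf(x):=\int f(y)\,T(x,{\rm d}y)$, and it preserves $\PP$ if
$\EE[Tf]=\EE[f]$ for all bounded measurable $f$. Each $T_i$ is such a kernel, and so is
its adjoint $T_i^\star$, which satisfies $\EE[f\,T_ig]=\EE[g\,T_i^\star f]$ for bounded
measurable $f,g$. Jensen's inequality gives $0\le\ent(T_i^\star f)\le\ent(f)$.

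\paragraph{Metric notions.}
We fix a measurable metric $\dist$ on $\Omega$. For $q\in\{1,\infty\}$, the Wasserstein
distance $W_q(\mu,\nu)$ is the infimum of $\|\dist(X,Y)\|_{L^q}$ over all couplings
$(X,Y)$ of $\mu$ and $\nu$. We write $\Lip(\varphi)$ for the infimum of those $L\ge0$
such that $|\varphi(x)-\varphi(y)|\le L\dist(x,y)$ for all $x,y$ outside some $\PP$-null
set. When finite, this infimum is attained, because a countable union of null sets is
null. We use the convention $0\cdot\infty=0$.

\subsection{Main result}

The following is \cite[Theorem 2]{CS}, except that we do not require $\dist(o,\cdot)$ to
be square-integrable.

\begin{theorem}[Curvature criterion]\label{th:main}
Let $\ell_1,\ldots,\ell_M\ge0$ and $\kappa\in[0,1]$. Suppose that there is a null set
outside of which all points $x,y$ satisfy
\begin{enumerate}[(i)]
\item $W_\infty\left(T_i^\star(x,\cdot),T_i^\star(y,\cdot)\right)\le\ell_i\dist(x,y)$
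for every $i$;
\item $\sum_{i=1}^M\theta_i\ell_i\,W_1\left(T_i(x,\cdot),T_i(y,\cdot)\right)
\le(1-\kappa)\dist(x,y)$.
\end{enumerate}
Suppose also that
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item $\Lip(T_i\varphi)<\infty$ for every $i$ and every bounded measurable $\varphi$.
\end{enumerate}
Then \eqref{eq:main} holds.
\end{theorem}

Section \ref{sec:proof} contains a complete proof. Assumption (iii) enters only at the
first step of the iteration, and this leads to a useful variant.

\begin{theorem}[Borel spaces]\label{th:borel}
If $\cF$ is the Borel $\sigma$-field of $\dist$, then (i) and (ii) alone imply
\eqref{eq:main}.
\end{theorem}

\begin{remark}[Regularization]
Assumption (iii) typically fails for conditional expectations on continuous spaces. In
\cite[Remark 1]{CS} it is bypassed with the help of smoothing kernels that are themselves
almost non-negatively curved. On Borel spaces, Theorem \ref{th:borel} makes such kernels
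unnecessary.
\end{remark}

\subsection{An example}

Fix $n\ge2$ and $p>0$, and write $\|x\|_p:=(\sum_i|x_i|^p)^{1/p}$. The \emph{cone measure}
on the $\ell_p^n$-sphere is the law of $Z:=G/\|G\|_p$, where $G_1,\ldots,G_n$ are
independent with density proportional to $e^{-|t|^p}$. For $A\subset[n]$, let
$\ent_A(f)$ be the entropy of $f$ under the conditional law of $Z$ given
$(Z_j)_{j\notin A}$.

\begin{theorem}[$\ell_p^n$-spheres]\label{th:sphere}
Let $(\theta_A)_{A\subset[n]}$ be a probability vector, and set
$\theta_{\star\star}:=\min_{i<j}\sum_{A\supset\{i,j\}}\theta_A$. Under the cone measure,
\[
\forall f\in L\log L,\qquad
\theta_{\star\star}\ent(f)\ \le\ \sum_{A\subset[n]}\theta_A\,\EE[\ent_A(f)].
\]
\end{theorem}

The case $p=2$ is due to Barthe, Cordero-Erausquin, Ledoux and Maurey \cite{BCLM}. The
general statement is \cite[Conjecture 1]{CS}. Caputo and Salez verified (i) and (ii) for
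this model, and the only obstacle left was (iii).

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Let $\cU$ be the set of measurable functions $f\colon\Omega\to(0,1]$ with $\inf f>0$.
To each $f\in\cU$ we associate the bounded function
\[
h_f\ :=\ \sum_{i=1}^M\theta_i\,T_i\log\frac{T_i^\star f}{\EE[f]}.
\]
We fix a number $\rho>1-\kappa$ and define
\[
\cD(f)\ :=\ \sum_{i=1}^M\theta_i\ent(T_i^\star f)-\rho\ent(f),
\qquad\qquad
\Phi f\ :=\ \min\left\{1,\ \EE[f]\,e^{h_f/\rho}\right\}.
\]
Note that $\Phi$ maps $\cU$ into itself. Our goal is to show that $\cD\le0$ on $\cU$.

\subsection{Step 1: Lipschitz contraction}

This step is the only one that uses curvature. The estimate and its coupling proof are
those of \cite[Proposition 1]{CS}, which builds on \cite{Mun,CMS}.

\begin{proposition}[Lipschitz contraction]\label{pr:lip}
Assume (i) and (ii). If $f\in\cU$ and $L:=\Lip(\log f)$ is finite, then
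$\Lip(h_f)\le(1-\kappa)L$.
\end{proposition}

\begin{proof}
If $T$ preserves $\PP$ and $N$ is a null set, then $\EE[T\mathbf 1_N]=0$, so $T(x,N)=0$
for almost every $x$. Hence, if $\Lip(\varphi)<\infty$, then for all $x,y$ outside a null
set, every coupling $(X,Y)$ of $T(x,\cdot)$ and $T(y,\cdot)$ satisfies
\begin{equation}\label{eq:coupling}
|\varphi(X)-\varphi(Y)|\ \le\ \Lip(\varphi)\dist(X,Y)\qquad\text{almost surely.}
\end{equation}

Take first $T=T_i^\star$ and $\varphi=\log f$. By (i), for any $r>\ell_i\dist(x,y)$ we may
choose the coupling so that $\dist(X,Y)\le r$ almost surely. Then $f(X)\le e^{Lr}f(Y)$,
and taking expectations gives $T_i^\star f(x)\le e^{Lr}\,T_i^\star f(y)$. Thus the
function $\varphi_i:=\log(T_i^\star f/\EE[f])$ satisfies $\Lip(\varphi_i)\le\ell_iL$.

Now take $T=T_i$ and $\varphi=\varphi_i$. Taking expectations in \eqref{eq:coupling} and
optimizing over the coupling, we get, for $x,y$ outside a null set,
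\[
|T_i\varphi_i(x)-T_i\varphi_i(y)|\ \le\
L\,\ell_i\,W_1\left(T_i(x,\cdot),T_i(y,\cdot)\right).
\]
Since $h_f=\sum_i\theta_iT_i\varphi_i$, the claim follows from (ii).
\end{proof}

\subsection{Step 2: monotonicity}

The second step requires none of the assumptions (i)--(iii).

\begin{proposition}[Monotonicity]\label{pr:mono}
For every $f\in\cU$, we have $\cD(f)\le\cD(\Phi f)$.
\end{proposition}

\begin{proof}
Write $a:=\EE[f]$ and let $g\in\cU$. We use twice the inequality $u\log(u/v)\ge u-v$,
valid for $u,v>0$. Applying it to the functions $u=T_i^\star g$ and
$v=\EE[g]\,T_i^\star f/a$, which have the same mean, and integrating, we find
\[
\ent(T_i^\star g)\ \ge\ \EE\left[(T_i^\star g)\log\frac{T_i^\star f}{a}\right]
\ =\ \EE\left[g\;T_i\log\frac{T_i^\star f}{a}\right].
\]
Applying it to the numbers $u=\EE[g]$ and $v=a$, we find
\[
\ent(g)\ \le\ \EE\left[g\log\frac ga-g+a\right].
\]
Both bounds are equalities when $g=f$. Consequently,
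\[
\cD(g)\ \ge\ \cJ(g)\ :=\ \EE\left[g\,h_f-\rho\left(g\log\frac ga-g+a\right)\right],
\qquad\text{and}\qquad \cD(f)=\cJ(f).
\]
Now $\cJ$ can be maximized pointwise. At a given $x\in\Omega$, the integrand, viewed as a
function of $u=g(x)$, has derivative $h_f(x)-\rho\log(u/a)$. It therefore increases up to
$u=ae^{h_f(x)/\rho}$ and decreases afterwards, so its maximum over $(0,1]$ is reached at
$u=\Phi f(x)$. We conclude that
\[
\cD(f)\ =\ \cJ(f)\ \le\ \cJ(\Phi f)\ \le\ \cD(\Phi f).\qedhere
\]
\end{proof}

\subsection{Step 3: entropy contraction}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $f_0\in\cU$, and set $f_{k+1}:=\Phi f_k$ and $L_k:=\Lip(\log f_k)$. Adding a constant
or taking the minimum with $0$ does not increase a Lipschitz constant, so
$L_{k+1}\le\Lip(h_{f_k})/\rho$. Hence $L_1<\infty$ by (iii), and Proposition
\ref{pr:lip} yields
\[
\forall k\ge1,\qquad L_{k+1}\ \le\ \frac{1-\kappa}{\rho}\,L_k.
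\]
In particular, $L_k\to0$. Let $N$ be a null set outside of which $\log f_k$ is
$L_k$-Lipschitz for every $k\ge1$, and pick $o\notin N$. Since $0<f_k\le1$, every
$x\notin N$ satisfies
\[
|f_k(x)-f_k(o)|\ \le\ |\log f_k(x)-\log f_k(o)|\ \le\ L_k\dist(x,o)
\ \xrightarrow[k\to\infty]{}\ 0.
\]
Along a subsequence, the numbers $f_k(o)\in[0,1]$ converge. Along that subsequence, $f_k$
tends almost surely to a constant, so $\ent(f_k)\to0$ by bounded convergence. On the other
hand, Proposition \ref{pr:mono} and the bound $\ent(T_i^\star f_k)\le\ent(f_k)$ give
\[
\cD(f_0)\ \le\ \cD(f_k)\ \le\ \ent(f_k).
\]
Thus $\cD(f_0)\le0$. Letting $\rho\downarrow1-\kappa$ proves the inequality in
\eqref{eq:main} for all functions in $\cU$.

Finally, let $f\in L\log L$. By homogeneity, the inequality holds for
$g_m:=\min\{f,m\}+1/m$. As $m\to\infty$, we have $\ent(g_m)\to\ent(f)$ by dominated
convergence. Also, $T_i^\star g_m\to T_i^\star f$ pointwise and in mean, by monotone
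convergence. Since $t\log t\ge-1/e$, Fatou's lemma gives
$\ent(T_i^\star f)\le\liminf_m\ent(T_i^\star g_m)$, and \eqref{eq:main} follows.
\end{proof}

\section{Applications}

\subsection{Borel spaces: proof of Theorem \ref{th:borel}}

Above, (iii) served only to ensure that $L_1<\infty$. If $f_0\in\cU$ is Lipschitz, then so
is $\log f_0$, and Proposition \ref{pr:lip} gives $L_1<\infty$ directly. Under (i) and
(ii), the inequality in \eqref{eq:main} therefore holds for every Lipschitz function in
$\cU$.

Bounded Lipschitz functions are dense in $L^1$. Indeed, a Borel probability measure on a
metric space is inner regular with respect to closed sets \cite[Theorem 1.1]{Bil}, and the
indicator of a non-empty closed set $F$ is the pointwise limit of
$(1-m\dist(\cdot,F))_+$. By truncation, any measurable
$f\colon\Omega\to[\varepsilon,1]$ is then an $L^1$-limit of Lipschitz functions with values
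in $[\varepsilon,1]$. On such functions, both sides of \eqref{eq:main} are continuous in
$L^1$, because $T_i^\star$ is an $L^1$-contraction and $t\log t$ is Lipschitz on
$[\varepsilon,1]$. So the inequality holds on all of $\cU$, and it extends to $L\log L$ as
in Step 3.\qed

\subsection{$\ell_p^n$-spheres: proof of Theorem \ref{th:sphere}}

The metric and the coupling below are taken from \cite[Section 3.3]{CS}; we include the
computation for completeness. Discarding a null set, we let $\Omega$ be the set of points
of the sphere with no zero coordinate. On this set,
\[
\dist(x,y)\ :=\ \sum_{i=1}^n\big||x_i|^p-|y_i|^p\big|+\#\{i\colon x_iy_i<0\}
\]
is a metric that induces the usual topology, hence the usual Borel $\sigma$-field.

Let $T_A=T_A^\star$ be the conditional expectation given $(Z_j)_{j\notin A}$, with
$T_\emptyset$ the identity. For $A\neq\emptyset$, write $x_A:=(x_i)_{i\in A}$. The vector
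$U:=G_A/\|G_A\|_p$ is independent of $\|G_A\|_p$ (see, e.g., \cite{BGMN}), hence of the
pair $(\|G_A\|_p,G_{A^c})$, hence of $Z_{A^c}$. Since $Z_A=\|Z_A\|_p\,U$ and $\|Z_A\|_p$ is
determined by $Z_{A^c}$, we may take $T_A(x,\cdot)$ to be the law of the vector obtained
from $x$ by replacing $x_A$ with $\|x_A\|_p\,U$.

Fix $x,y\in\Omega$ and let $S:=\{i\colon x_iy_i<0\}$. The measures on $[n]$ defined by
\[
\mu_i:=(|x_i|^p-|y_i|^p)_+,\qquad\nu_i:=(|y_i|^p-|x_i|^p)_+
\]
have disjoint supports and the same total mass $s$, and $\dist(x,y)=2s+|S|$. Use the same
$U$ for $x$ and $y$, and call $(X,Y)$ the resulting coupling. The coordinates in $A$ then
have equal signs, and together they contribute $|\mu(A)-\nu(A)|$ to $\dist(X,Y)$. Thus,
almost surely,
\[
\dist(X,Y)\ =\ \dist(x,y)-2\min\{\mu(A),\nu(A)\}-|S\cap A|.
\]
This gives (i) with $\ell\equiv1$. Moreover,
$\sum_A\theta_A|S\cap A|\ge\theta_{\star\star}|S|$ and, if $s>0$,
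\[
\sum_A\theta_A\min\{\mu(A),\nu(A)\}\ \ge\ \frac1s\sum_A\theta_A\,\mu(A)\nu(A)
\ =\ \frac1s\sum_{i\ne j}\mu_i\nu_j\sum_{A\supset\{i,j\}}\theta_A
\ \ge\ \theta_{\star\star}\,s.
\]
The resulting bound is trivial when $s=0$, so (ii) holds with
$\kappa=\theta_{\star\star}$. Theorem \ref{th:borel} now yields
$\sum_A\theta_A\ent(T_Af)\le(1-\theta_{\star\star})\ent(f)$. This is the desired
inequality, because $\EE[\ent_A(f)]=\ent(f)-\ent(T_Af)$.\qed

\begin{thebibliography}{99}

\bibitem{Ari}
S.~Arimoto.
An algorithm for computing the capacity of arbitrary discrete memoryless channels.
\emph{IEEE Trans. Inform. Theory}, 18:14--20, 1972.

\bibitem{BCLM}
F.~Barthe, D.~Cordero-Erausquin, M.~Ledoux, and B.~Maurey.
Correlation and Brascamp-Lieb inequalities for Markov semigroups.
\emph{Int. Math. Res. Not.}, 2011(10):2177--2216, 2011.

\bibitem{BGMN}
F.~Barthe, O.~Gu\'edon, S.~Mendelson, and A.~Naor.
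A probabilistic approach to the geometry of the $\ell_p^n$-ball.
\emph{Ann. Probab.}, 33:480--513, 2005.

\bibitem{Bil}
P.~Billingsley.
\emph{Convergence of probability measures}. Wiley, second edition, 1999.

\bibitem{Bla}
R.~E. Blahut.
Computation of channel capacity and rate-distortion functions.
\emph{IEEE Trans. Inform. Theory}, 18:460--473, 1972.

\bibitem{Boy}
D.~W. Boyd.
The power method for $\ell^p$ norms.
\emph{Linear Algebra Appl.}, 9:95--101, 1974.

\bibitem{CMS}
P.~Caputo, F.~M\"unch, and J.~Salez.
Entropy and curvature: beyond the Peres-Tetali conjecture.
arXiv:2401.17148, 2024.

\bibitem{CS}
P.~Caputo and J.~Salez.
Entropy factorization via curvature.
arXiv:2407.13457, 2024. Published in \emph{J. Funct. Anal.}, 291(1):111498, 2026.

\bibitem{CC}
E.~A. Carlen and D.~Cordero-Erausquin.
Subadditivity of the entropy and its relation to Brascamp-Lieb type inequalities.
\emph{Geom. Funct. Anal.}, 19:373--405, 2009.

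\bibitem{CL}
E.~A. Carlen and M.~Loss.
Extremals of functionals with competing symmetries.
\emph{J. Funct. Anal.}, 88:437--456, 1990.

\bibitem{GHT}
A.~Gautier, M.~Hein, and F.~Tudisco.
Computing the norm of nonnegative matrices and the log-Sobolev constant of Markov chains.
arXiv:2002.02447, 2020.

\bibitem{HS}
R.~Holley and D.~Stroock.
Logarithmic Sobolev inequalities and stochastic Ising models.
\emph{J. Stat. Phys.}, 46:1159--1194, 1987.

\bibitem{Mun}
F.~M\"unch.
Ollivier curvature, isoperimetry, concentration, and log-Sobolev inequality.
arXiv:2309.06493, 2023.

\bibitem{Oll}
Y.~Ollivier.
Ricci curvature of Markov chains on metric spaces.
\emph{J. Funct. Anal.}, 256:810--864, 2009.

\bibitem{Sal}
J.~Salez.
Modern aspects of Markov chains: entropy, curvature and the cutoff phenomenon.
arXiv:2508.21055, 2025.

\end{thebibliography}
\end{document}
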